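\documentclass{tac}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\title{The multiple category of intercategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\newtheoremrm{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheoremrm{example}{Example}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ICat}{\mathsf{ICat}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\twoo}{\mathbf{2}}

\begin{document}

\maketitle

\begin{abstract}
A morphism of intercategories has four comparison cells, one for the identities and one for the composition of each weak direction, and there are sixteen ways of orienting them. Grandis and Par\'e showed that three of these give the arrows of a strict triple category. We prove that exactly seven give a notion of morphism closed under composition, and that all seven give the arrows of a single strict $7$-tuple category, which contains that triple category. With $n$ weak directions the number is $3n+1$. The construction and its converse hold for any linearly ordered set of directions and any prescribed set of invertible interchangers. The cells can be defined by equations precisely when the orientations used form a chain, and this allows $2n+1$ of them.
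\end{abstract}

\section*{Introduction}

In this paper we determine how the comparison cells of a morphism of intercategories can be oriented, and we assemble all the resulting kinds of morphism into one strict multiple category.

An intercategory \cite{GP} has a strict transversal composition and two weak ones, horizontal and vertical, related by directed interchangers. Grandis and Par\'e define lax-lax, colax-lax and colax-colax morphisms, and their main theorem says that these are the three kinds of arrow of a strict triple category $\ICat$. The fourth mixture, lax-colax, is put aside because its coherence diagrams are zigzags.

The same list occurs for duoidal categories in the work of Aguiar and Mahajan \cite{AM}, who find $n+1$ kinds of functor between $n$-monoidal categories. General accounts of such iterated structures are given by B\"ohm \cite{B} and by Arkor, Bourke and Ko \cite{ABK}. The furthest extension of the theorem that we know is again due to Grandis and Par\'e \cite{Cmc}. They treat chiral multiple categories \cite{Mlc}, which have infinitely many directions but whose interchangers involving identities are trivial. They obtain a strict multiple category with one direction for the strict functors and one for each place at which a functor can change from colax to lax. Its weak morphisms thus form a chain, with $n+1$ members if there are $n$ weak directions.

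This leaves two questions. The first comes from the fact that each direction has two comparison cells, one for identities and one for composition, and nothing obliges them to point the same way. If $J$ is an ideal of a commutative ring $R$, the functor $J\otimes_R-$ is lax for the tensor product, by multiplication, and colax for its unit, by the inclusion $J\to R$. So there are $4^n$ \emph{patterns} to consider. The second question is whether the zigzags are real obstructions. That the evident diagram cannot be asked to commute does not show that no other condition would serve.

The answer is different for morphisms and for cells. For morphisms the obstruction is real. We call a pattern admissible when no zigzag arises, and for every other pattern we exhibit two coherent morphisms whose composite violates a coherence equation which does make sense for it. For cells the obstruction can be removed. There is a notion of cell between any two admissible patterns, in either order, which is closed under pasting and reduces to the usual equations whenever these can be written down. All admissible patterns therefore fit into a single strict multiple category. The numbers of directions are as follows.

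\begin{center}
\begin{tabular}{|l|c|c|}\hline
Invertible interchangers & $n$ weak directions & $n=2$\\ \hline
none (intercategories) & $3n+1$ & $7$\\
those involving identities (chiral case) & $(n+1)2^n$ & $12$\\
all (weak multiple categories) & $4^n$ & $16$\\ \hline
\end{tabular}
\end{center}

\noindent For $n=1$ this enlarges the double category of weak double categories of \cite{Adj} to a quadruple category. The last line includes cells between colax-lax and lax-colax functors, which in the case of double functors are regarded as impossible in \cite{PartII}. We show that they are indeed impossible if one wants them to be defined by equations.

Sections \ref{inter} and \ref{cubes} fix the notation and prove a pasting lemma for cubes. Morphisms are studied in Section \ref{mor} and cells in Section \ref{cells}, which ends with the main result, Theorem \ref{main}. In Section \ref{missing} we prove Theorem \ref{nogo}, that no further pattern can be added. In Section \ref{equational} we prove Theorem \ref{eqth}, which says when the cells can be equational. Throughout, a morphism has one comparison cell for each operation; functors carrying both a lax and a colax structure for the same operation are outside our scope.

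\section{Intercategories}\label{inter}

Let $I$ be a linearly ordered set, whose elements are the weak \emph{directions}. An \emph{$I$-graph} $\sA$ consists of small categories $\mathbf A_u$, one for each finite subset $u$ of $I$, and face functors $\partial_i^-,\partial_i^+:\mathbf A_u\to\mathbf A_{u\setminus i}$ for $i\in u$, such that faces in different directions commute. The arrows of the categories $\mathbf A_u$ make up the transversal direction. A \emph{map} of $I$-graphs is a family of functors commuting with the faces, and a \emph{transformation} of maps is a family of natural transformations commuting with the faces. This gives a $2$-category $\mathcal G$.

To each direction $i$ belong two \emph{operations}, the identity $e_i$ and the composition $m_i$. Let $\Omega$ be the set of all operations, and write $x<y$ when the direction of $x$ is smaller than that of $y$. For $i\notin u$, an \emph{input} for $e_i$ is an object of $\mathbf A_u$, and an input for $m_i$ is a pair $(a,b)$ of objects of $\mathbf A_{u\cup i}$ with $\partial_i^+a=\partial_i^-b$. The inputs for $x$ form a category $\mathbf A^x_u$. Anything which commutes with the faces in direction $i$ can be applied to such an input entry by entry, and we do this without changing the notation. Words are read from right to left. For instance $m_jm_i$ and $m_im_j$ are the two ways of composing a $2\times2$ array.

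\begin{definition}
An \emph{$I$-intercategory} is an $I$-graph $\sA$ with the following structure.

(1) For $i\notin u$, functors $x:\mathbf A_u^x\to\mathbf A_{u\cup i}$, for $x=e_i,m_i$, and associativity and unit isomorphisms $\kappa,\lambda,\rho$, making $\mathbf A_{u\cup i}\rightrightarrows\mathbf A_u$ a weak double category. The faces in the other directions preserve all of this strictly.

(2) For $x<y$, natural transformations $\chi_{xy}:yx\to xy$, the \emph{interchangers}. Their faces in the directions of $x$ and $y$ are identities, and they commute with the other faces.

There are two axioms.

(3) For $i<j$, the interchangers make $e_j$ and $m_j$ colax functors with respect to direction $i$, and the $\kappa,\lambda,\rho$ of direction $j$ are transformations of colax functors.

(4) For $x<y<z$, we have $(x\chi_{yz})(\chi_{xz}y)(z\chi_{xy})=(\chi_{xy}z)(y\chi_{xz})(\chi_{yz}x)$.
\end{definition}

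For $I=\{h<v\}$ axiom (4) is empty, and we have an intercategory in the sense of \cite{GP}, presented as a pseudocategory in the $2$-category of weak double categories and colax functors \cite[Sections 3 and 4]{GP}. In the notation used there, with $|$ for $m_h$, a fraction bar for $m_v$, $\mathrm{id}$ for $e_h$ and $\mathrm{Id}$ for $e_v$, the interchangers are
$$
\chi=\chi_{m_hm_v},\qquad \mu=\chi_{e_hm_v},\qquad \delta=\chi_{m_he_v},\qquad \tau=\chi_{e_he_v}.
$$
The extension to many directions follows \cite{Mlc} and, for a single object, \cite{AM}.

We also fix a set $E$ of pairs $(x,y)$ with $x<y$, and from now on \emph{intercategory} means an $I$-intercategory in which $\chi_{xy}$ is invertible for all $(x,y)\in E$. The general case is $E=\emptyset$. We take $E$ to contain $(e_i,e_j)$ whenever it contains $(m_i,m_j)$. This is harmless, since $\tau$ is a component of $\chi$ up to unit isomorphisms.

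Two constructions will be used for examples. When $I=\{h<v\}$ we can replace each category by its opposite, invert $\kappa,\lambda,\rho$, and exchange $h$ with $v$. This is the \emph{duality} tr of \cite[Section 4]{GP}; it exchanges $\mu$ with $\delta$ and lax with colax. Next, if $I'\subseteq I$, an $I'$-intercategory has a \emph{trivial extension} to $I$, with categories $\mathbf A_{u\cap I'}$. In the new directions the faces and $e_k$ are identities, $m_k(a,a)=a$, and all new structural cells are identities. The morphisms and cells defined below extend in the same way. Each new axiom either equates an arrow with itself or repeats an old axiom.

\section{Preliminaries on cubes}\label{cubes}

Consider a cube in a $2$-category, with directions $a,b,c$. We use the letter $a$ for any of the four arrows in direction $a$, and likewise for $b$ and $c$. Each face contains a $2$-cell, and opposite faces have the same orientation. We write $a\prec b$ when the two faces spanned by $a$ and $b$ are $2$-cells $\sigma_{ab}:ba\to ab$.

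The relation $\prec$ is either a linear order or a cycle. If it is the linear order $a\prec b\prec c$, the faces form a hexagon
$$
\xymatrix@R=10pt{
 & cab \ar[r]^{\sigma_{ac}b} & acb \ar[dr]^{a\sigma_{bc}} \\
cba \ar[ur]^{c\sigma_{ab}} \ar[dr]_{\sigma_{bc}a} &&& abc \\
 & bca \ar[r]_{b\sigma_{ac}} & bac \ar[ur]_{\sigma_{ab}c}}
$$
and we say that the cube \emph{commutes} if this hexagon does. These are the cubes of Gray \cite{Gray}. If $\prec$ is a cycle, no two consecutive sides of the hexagon compose. Inverting any one pair of opposite faces, when possible, turns a cycle into a linear order.

\begin{lemma}\label{paste}
{\rm(a)} The pasting of two commutative cubes along a common face, in any of the three directions, is commutative.

{\rm(b)} Suppose that some pairs of opposite faces of a cube are invertible. All the cubes with linear $\prec$ obtained by inverting some of these pairs commute if one of them does.
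\end{lemma}

\begin{proof}
(a) Each step in a pasting exchanges two adjacent letters, so it suffices to list the words. Let the first cube be followed in direction $a$ by a second one, with arrows $a'$. The upper side of the hexagon for the pasted cube is the first line of
$$
\begin{array}{l}
cba'a\to ca'ba\to ca'ab\to a'cab\to a'acb\to a'abc\\
cba'a\to ca'ba\to a'cba\to a'cab\to a'acb\to a'abc\\
cba'a\to ca'ba\to a'cba\to a'bca\to a'bac\to a'abc\\
cba'a\to bca'a\to ba'ca\to a'bca\to a'bac\to a'abc\\
cba'a\to bca'a\to ba'ca\to ba'ac\to a'bac\to a'abc
\end{array}
$$
and the lower side is the last. We pass from each line to the next by the interchange law of the $2$-category, the first cube, the second cube, and interchange again. In direction $b$ the lines are
$$
\begin{array}{l}
cb'ba\to cb'ab\to cab'b\to acb'b\to ab'cb\to ab'bc\\
cb'ba\to cb'ab\to b'cab\to b'acb\to ab'cb\to ab'bc\\
cb'ba\to b'cba\to b'cab\to b'acb\to b'abc\to ab'bc\\
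cb'ba\to b'cba\to b'bca\to b'bac\to b'abc\to ab'bc
\end{array}
$$
and we use the second cube, interchange at both ends, and the first cube. Reversing the arrows of the $2$-category reverses words and the order $\prec$, so direction $c$ follows from direction $a$.

(b) If the $\sigma_{ab}$ are invertible, the hexagon commutes if and only if
$$
(\sigma_{ab}^{-1}c)(a\sigma_{bc})(\sigma_{ac}b)=(b\sigma_{ac})(\sigma_{bc}a)(c\sigma_{ab}^{-1}),
$$
which is the hexagon for $b\prec a\prec c$. The same argument applies to $\sigma_{bc}$. Any two linear orders are joined by a sequence of adjacent transpositions involving only the pairs on which they disagree.
\end{proof}

A cube which is degenerate in one direction, with identity arrows and identity $2$-cells along that direction and the remaining two faces equal, is clearly commutative.

\section{Morphisms}\label{mor}

A \emph{pattern} is a subset $S$ of $\Omega$. It is the set of operations at which a morphism is to be colax. We begin with the conditions that involve one direction at a time.

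\begin{definition}
An \emph{$S$-premorphism} $\Phi:\sA\to\sB$ is a map of $I$-graphs together with natural \emph{comparisons}
$$
\phi_x:x\Phi\to\Phi x\quad(x\notin S),\qquad\qquad \phi_x:\Phi x\to x\Phi\quad(x\in S).
$$
The faces of $\phi_x$ in the direction of $x$ are identities, and $\phi_x$ commutes with the other faces. In each direction, with operations $e$ and $m$, we require the following.

(1) \emph{Associativity.} If $m\notin S$, then
$$
\Phi\kappa\cdot\phi_m(a,m(b,c))\cdot m(1,\phi_m(b,c))=\phi_m(m(a,b),c)\cdot m(\phi_m(a,b),1)\cdot\kappa .
$$
If $m\in S$, the same diagram commutes with the $\phi_m$ reversed.

(2) \emph{Unit laws.} For $b=\partial^-a$, consider the objects
$$
m(e\Phi b,\Phi a),\qquad m(\Phi eb,\Phi a),\qquad \Phi m(eb,a).
$$
The first two are joined by $\hat e=m(\phi_eb,1)$ and the last two by $\hat m=\phi_m(eb,a)$. There is an isomorphism $\iota=(\Phi\lambda)^{-1}\lambda$ from the first to the last. We require
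$$
\begin{array}{c|cc}
 & m\notin S & m\in S\\ \hline
e\notin S & \hat m\,\hat e=\iota & \hat e=\hat m\,\iota\\
e\in S & \hat m=\iota\,\hat e & \hat e\,\hat m=\iota^{-1}
\end{array}
$$
and the corresponding equation on the right, with $\rho$ in place of $\lambda$.

A premorphism is \emph{strict} if all its comparisons are identities.
\end{definition}

The diagonal entries of the table are the unit laws of lax and colax functors. The other two are equations just as good. For example, a premorphism from $\one$ to a monoidal category which is lax at $e$ and colax at $m$ amounts to an object $Q$ with an arrow $\eta$ from the unit such that $\eta\otimes Q=Q\otimes\eta$. This is a well-pointed object in the sense of Kelly \cite{K}.

If $\phi_x$ is invertible we can \emph{turn} it, that is, replace it by its inverse and move $x$ into or out of $S$. Conditions (1) and (2) are visibly invariant under turning. In particular an identity comparison may be read in either sense.

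The composite of $S$-premorphisms $\Phi:\sA\to\sB$ and $\Psi:\sB\to\sC$ has the comparison $(\Psi\phi_x)(\psi_x\Phi)$ for $x\notin S$, and $(\psi_x\Phi)(\Psi\phi_x)$ for $x\in S$.

\begin{proposition}\label{precat}
For any pattern $S$, the $S$-premorphisms form a category.
\end{proposition}

\begin{proof}
Composition is strictly associative and unitary, and we need only see that it preserves (1) and (2). Condition (1) involves $\phi_m$ alone. For it, and for the diagonal cases of (2), this is the familiar fact that lax functors compose, as do colax ones. Suppose $e\in S$ and $m\notin S$. Use subscripts $\Phi$ for the arrows of (2) at $a$, and $\Psi$ for those at $\Phi a$. For the composite we have
$$
\hat e=\hat e_\Psi\cdot m(\Psi\phi_eb,1),\qquad
\hat m=\Psi\hat m_\Phi\cdot\psi_m(\Phi eb,\Phi a),\qquad
\iota=\Psi\iota_\Phi\cdot\iota_\Psi .
$$
By the unit law for $\Psi$, the naturality of $\psi_m$ at $(\phi_eb,1)$, and the unit law for $\Phi$,
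$$
\iota\,\hat e=\Psi\iota_\Phi\cdot\hat m_\Psi\cdot m(\Psi\phi_eb,1)
=\Psi(\iota_\Phi\,\hat e_\Phi)\cdot\psi_m(\Phi eb,\Phi a)=\hat m .
$$
The right unit law is symmetric. The case $e\notin S$, $m\in S$ is the same calculation in the opposite categories.
\end{proof}

We now bring in the interchangers. For $x<y$, the interchangers $\chi_{xy}$ of $\sA$ and $\sB$ and the comparisons $\phi_x,\phi_y$ are the faces of cubes of categories, one for each $u$, with directions $x,y,\Phi$. We refer to them together as the \emph{$(x,y)$-cube} of $\Phi$. Here $x\prec y$, while $x\prec\Phi$ if $x\in S$ and $\Phi\prec x$ otherwise, and similarly for $y$. So $\prec$ is a cycle exactly when
$$
x<y,\qquad x\notin S,\qquad y\in S .
$$
We call such a pair an \emph{inversion} of $S$.

\begin{definition}
An $S$-premorphism is \emph{testable} if, for each inversion $(x,y)$ of $S$, either $(x,y)\in E$ or one of $\phi_x,\phi_y$ is invertible. It is \emph{coherent} if it is testable and all its $(x,y)$-cubes commute, after inverting one of $\chi_{xy},\phi_x,\phi_y$ in the case of an inversion.

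A pattern $S$ is \emph{admissible} if all its inversions lie in $E$. Every $S$-premorphism is then testable, and the coherent ones are called \emph{$S$-morphisms}.
\end{definition}

By Lemma \ref{paste}(b) it does not matter which faces are inverted, and coherence is invariant under turning. A strict premorphism is coherent exactly when it preserves the interchangers.

\begin{proposition}\label{morcat}
For an admissible pattern $S$, the $S$-morphisms form a category.
\end{proposition}

\begin{proof}
For each inversion $(x,y)$, use $\chi_{xy}^{-1}$ in every intercategory. The $(x,y)$-cube of a composite is then the pasting of two commutative cubes, and Lemma \ref{paste}(a) applies. The cubes of an identity are degenerate.
\end{proof}

If $E=\emptyset$, the admissible patterns are the down-closed subsets of $\Omega$. When $I$ has $n$ elements, such a subset consists of an initial segment of complete directions, possibly followed by one operation of the next direction. There are $(n+1)+2n=3n+1$ of them. For $I=\{h<v\}$ they are
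$$
\emptyset,\quad \{e_h\},\quad\{m_h\},\quad\{e_h,m_h\},\quad\{e_h,m_h,e_v\},\quad\{e_h,m_h,m_v\},\quad\Omega .
\eqno(*)
$$
The first, fourth and last give the lax-lax, colax-lax and colax-colax morphisms of \cite[Section 6]{GP}. Conditions (5)--(10) there are our (1) and (2), and (11)--(14) are the four cubes.

\begin{example}
The modules (of bounded size) over a commutative ring $R$ form a duoidal category, with $\times$ horizontal and $\otimes$ vertical. For an ideal $J$, the functor $J\otimes-$ is a morphism of pattern $\{e_h,m_h,e_v\}$. Horizontally it has the canonical colax structure. Vertically the comparisons come from the multiplication $J\otimes J\to J$ and the inclusion $J\to R$. The hexagons end in products, and commute on each factor by naturality. For $J=2\mathbb Z\subset\mathbb Z$ neither vertical comparison is invertible, so this morphism cannot be turned into one of the three classical kinds.
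\end{example}

\section{Cells}\label{cells}

Let $S$ and $T$ be admissible. An \emph{$(S,T)$-square}
$$
\xymatrix{
\sA\ar[r]^F\ar[d]_U\ar@{}[dr]|{\pi} & \sB\ar[d]^V\\
\sC\ar[r]_G & \sD}
$$
consists of $S$-morphisms $F,G$, of $T$-morphisms $U,V$, and of a transformation $\pi:VF\to GU$ in $\mathcal G$. Squares paste horizontally and vertically as Ehresmann's quintets do \cite{E}. We write $\phi^F_x$ for the comparisons of $F$, and so on.

An operation $x$ gives a cube whose faces are $\pi$ and the four comparisons at $x$. For $x\in S\setminus T$ its orientation is a cycle, and there is no equation to impose. Our remedy is to regard a comparison as a relation, which can be read in either direction, and to ask that $\pi$ preserve relations. The device is familiar from the theory of logical relations \cite{R}.

Let $W=(\Phi_k,\dots,\Phi_1)$ be a composable string of premorphisms from $\sA$ to $\sD$, of any patterns. We also write $W$ for the composite map of graphs. For an operation $x$ of direction $i$ and an input $a\in\mathbf A^x_u$, the comparisons form a zigzag in $\mathbf D_{u\cup i}$ with vertices
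$$
x\Phi_k\cdots\Phi_1a,\qquad \Phi_kx\Phi_{k-1}\cdots\Phi_1a,\qquad\dots,\qquad \Phi_k\cdots\Phi_1xa .
$$
Let $H:\mathbf D_{u\cup i}\to\mathbf{Set}$ be a functor. A \emph{chain} is a choice of an element of $H$ at each vertex, such that each arrow of the zigzag takes the element at its source to the element at its target. We say that $s\in H(xWa)$ and $t\in H(Wxa)$ are \emph{$W$-related} if they are the ends of a chain.

This relation does not change if we compose two adjacent members of the string having the same pattern, delete an identity, or turn an invertible comparison.

\begin{definition}
Let $W$ and $W'$ be parallel strings. A transformation $\pi:W\to W'$ \emph{preserves relations at $x$} if, for all $u$, $a$ and $H$, whenever $s$ and $t$ are $W$-related, $H(x\pi a)s$ and $H(\pi xa)t$ are $W'$-related. An $(S,T)$-square is a \emph{cell} if $\pi:(V,F)\to(G,U)$ preserves relations at every operation.
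\end{definition}

\begin{proposition}\label{eqs}
For $x\notin S\setminus T$, a square preserves relations at $x$ if and only if the appropriate one of the following equations holds:
$$
\begin{array}{ll}
(\pi x)(V\phi_x^F)(\phi_x^VF)=(G\phi_x^U)(\phi_x^GU)(x\pi) & \quad\mbox{if } x\notin S,\ x\notin T,\\[3pt]
(x\pi)(\phi_x^VF)(V\phi_x^F)=(\phi_x^GU)(G\phi_x^U)(\pi x) & \quad\mbox{if } x\in S,\ x\in T,\\[3pt]
(\phi_x^GU)(x\pi)(\phi_x^VF)=(G\phi_x^U)(\pi x)(V\phi_x^F) & \quad\mbox{if } x\notin S,\ x\in T.
\end{array}
$$
\end{proposition}

\begin{proof}
In the three cases let $Z$ be $xVFa$, $VFxa$, $VxFa$, and let $Z'$ be $GUxa$, $xGUa$, $GxUa$, respectively. All arrows in the zigzag of $(V,F)$ point away from $Z$. So the related pairs are the pairs of images of an element of $HZ$. All arrows in the zigzag of $(G,U)$ point towards $Z'$. So the related pairs are those with the same image in $HZ'$. The condition therefore says that every $H$ identifies the two arrows $Z\to Z'$ of the equation. Taking for $H$ the functor represented by $Z$, we see that this means that they are equal.
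\end{proof}

These are the equations of \cite[Section 6]{GP}. For $x\in S\setminus T$ the condition reads as follows. If $s\in H(xVFa)$ and $t\in H(VFxa)$ have the same image in $H(VxFa)$, then there is an element of $H(GxUa)$ whose two images are $H(x\pi a)s$ and $H(\pi xa)t$. When $\phi_x^F$ and $\phi^G_x$ are invertible, or $\phi_x^U$ and $\phi_x^V$ are, we can turn them and the condition is again one of the equations above.

\begin{proposition}\label{cellpaste}
Cells are closed under horizontal and vertical pasting and include the identity squares.
\end{proposition}

\begin{proof}
Transformations of strings which preserve relations are evidently closed under composition and include the identities. We show that they are closed under whiskering. Let $\pi:W\to W'$ preserve relations at $x$.

A chain for $(W,\Phi)$ at $a$ consists of a chain for $W$ at $\Phi a$, from $s$ to some $r\in H(Wx\Phi a)$, and a link between $r$ and $t$ along $W\phi_xa$. The images of $s$ and $r$ under $\pi$ are $W'$-related by hypothesis. The images of $r$ and $t$ are linked along $W'\phi_xa$ by the naturality of $\pi$. So $\pi\Phi$ preserves relations.

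A chain for $(\Psi,W)$ at $a$ consists of a link between $s$ and some $r\in H(\Psi xWa)$ along $\psi_xWa$, and a chain for $W$ from $r$ to $t$ with respect to the functor $H\Psi$. The link is preserved by the naturality of $\psi_x$ at $\pi a$. The images of $r$ and $t$ are $W'$-related by the hypothesis applied to $H\Psi$. So $\Psi\pi$ preserves relations.

The horizontal pasting of $\pi:VF\to GU$ and $\pi':V'F'\to G'V$ is the composite
$$
(V',F',F)\xrightarrow{\ \pi'F\ }(G',V,F)\xrightarrow{\ G'\pi\ }(G',G,U),
$$
and so preserves relations. As $F,F',G,G'$ have the same pattern, the first and last strings can be replaced by $(V',F'F)$ and $(G'G,U)$. The vertical pasting of $\pi$ with $\bar\pi:\bar VG\to\bar G\bar U$ is
$$
(\bar V,V,F)\xrightarrow{\ \bar V\pi\ }(\bar V,G,U)\xrightarrow{\ \bar\pi U\ }(\bar G,\bar U,U),
$$
and the argument is the same. For identity squares, delete the identities from the strings.
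\end{proof}

Recall that a \emph{strict multiple category} with set of directions $P$ has a collection of $w$-cells for each finite $w\subseteq P$. For $p\in w$, the $w$-cells are the arrows of a category whose objects are the $(w\setminus p)$-cells. The sources, targets, identities and compositions of one direction are functors for each of the others. If $P$ has $k$ elements we speak of a $k$-tuple category. The higher cells in the next theorem follow the generalized quintets of \cite{Cmc}.

\begin{theorem}\label{main}
Let $(S_p)_{p\in P}$ be any family of admissible patterns, indexed by a linearly ordered set.

{\rm(a)} There is a strict multiple category with directions $P$ whose objects are the intercategories, whose arrows in direction $p$ are the $S_p$-morphisms, and whose double cells in directions $p<q$ are the $(S_p,S_q)$-cells. Its higher cells are the cubes of these all of whose three-dimensional faces commute.

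{\rm(b)} Being a morphism or a cell is invariant under turning invertible comparisons, as long as the patterns remain admissible. For a cell, the turning is done on a pair of opposite sides.

{\rm(c)} For $I=\{h<v\}$ and $E=\emptyset$, the seven patterns $(*)$ give a strict $7$-tuple category whose restriction to the first, fourth and last directions is the triple category $\ICat$ of \cite{GP}.
\end{theorem}

\begin{proof}
(a) For finite $w\subseteq P$, a $w$-cell assigns an intercategory to each vertex of $\{0,1\}^w$, an $S_p$-morphism to each edge in direction $p$, and an $(S_p,S_q)$-cell to each square in directions $p<q$. Each three-dimensional face is then a cube in $\mathcal G$ for which $\prec$ is the order of $P$, and we require it to commute.

Sources and targets are given by restriction. Identities in direction $p$ are formed with identity morphisms and identity squares, and their new three-dimensional faces are degenerate. To compose two $w$-cells in direction $p$, we compose the edges in that direction and paste the squares which involve it. The results are morphisms and cells by Propositions \ref{morcat} and \ref{cellpaste}. A three-dimensional face of the composite which involves $p$ commutes by Lemma \ref{paste}(a). Any other is a face of one of the factors.

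A $w$-cell is determined by its vertices, edges and squares, so the laws of a multiple category can be checked on these. On edges they are the category laws for morphisms. On squares they are the associativity, unit and interchange laws for pasting $2$-cells in $\mathcal G$.

(b) For morphisms this is Lemma \ref{paste}(b), together with the invariance of the premorphism conditions. For cells it holds because turning does not change the relations.

(c) The arrows were identified in Section \ref{mor}. The three patterns are increasing, so by Proposition \ref{eqs} the cells are the three kinds defined in \cite[Section 6]{GP}. The hexagon of Section \ref{cubes} is the one used there to define commuting cubes.
\end{proof}

Part (b) shows that nothing has been gained by dropping axioms. An arrow or cell in the new directions which can be read as one of the classical kinds is subject to exactly the classical conditions.

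\section{The missing morphisms}\label{missing}

Suppose that $S$ is not admissible. One might still hope to single out a class of $S$-premorphisms, by conditions of whatever form, to serve as morphisms. The class should be closed under composition, and it should agree with coherence where coherence makes sense. We show that no such class exists.

In the three examples below $I=\{h<v\}$. Each consists of intercategories $\sA,\sB,\sC$ and premorphisms
$$
\sA\xrightarrow{\ F\ }\sC\xrightarrow{\ U\ }\sB .
$$
The vertical comparisons of $F$ and of $UF$ are identities, and so are the horizontal comparisons of $U$. Thus all three are testable. The factors $F$ and $U$ are coherent, but $UF$ is not.

Let $\twoo$ be the ordered set $\bot<\top$. Let $\bK$ be the category of the two vector spaces $0$ and $k$ over the field $k$ with three elements. It is strict monoidal under $\otimes$, with unit $k$, and $0$ is both initial and terminal. We regard monoidal categories as weak double categories with $\mathbf A_\emptyset=\one$.

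For a category $\mathbf C$ with a chosen object $c$, let $\Delta(\mathbf C,c)$ be the following strict double category. It has three objects and only identity transversal arrows. Apart from identities it has one weak arrow $\alpha$ from the first object to the second and one weak arrow $\beta$ from the second to the third. The weak arrows from the first to the third, with their cells, form the category $\mathbf C$, and $\alpha|\beta=c$. There are no other non-identity cells. A functor $\Phi:\mathbf C\to\mathbf C'$ and an arrow $c'\to\Phi c$, or $\Phi c\to c'$, determine a lax, or colax, functor $\Delta(\mathbf C,c)\to\Delta(\mathbf C',c')$. Its other comparisons are identities. There is nothing to check, since every composable triple contains an identity.

A colax functor of strict double categories $M:\mathbb X\to\mathbb Y$ determines an intercategory $[M]$. Take the category enriched in double categories and colax functors which has objects $0,1,2$ and homs
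$$
\mathbb X_{01}=\mathbb X,\qquad \mathbb X_{02}=\mathbb Y,\qquad \mathbb X_{12}=\mathbb X_{00}=\mathbb X_{11}=\mathbb X_{22}=\one,
$$
the others being empty, and whose only non-trivial composition is $M:\mathbb X\times\one\to\mathbb Y$. The disjoint union of the homs, over $\one+\one+\one$, is a category object in double categories and colax functors with strict source and target. This is $[M]$, the enriched composition being the vertical one. Its $\delta$ and $\tau$ are identities. Its $\chi$ and $\mu$ are the comparisons of $M$ on $\mathbb X\times\one$, and identities elsewhere.

Given also $M':\mathbb X'\to\mathbb Y$, we get a premorphism $[M]\to[M']$ from a premorphism $\Phi:\mathbb X\to\mathbb X'$ and a transformation $\psi$, in either sense, between the maps $M$ and $M'\Phi$. It is the identity on the other homs, and $\psi$ is the only vertical comparison that is not necessarily an identity. The vertical associativity and unit laws hold automatically. So do all the cubes, except for the $(e_h,m_v)$-cube and the $(m_h,m_v)$-cube at inputs from $\mathbb X$.

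\begin{example}\label{ex1}
Let $\mathbb X=\Delta(\one,*)$, $\mathbb X'=\Delta(\twoo,\bot)$ and $\mathbb Y=\Delta(\bK,k)$. Let $M_\pm:\mathbb X\to\mathbb Y$ send $*$ to $k$, with comparison $\pm1_k$. Let $N:\mathbb X'\to\mathbb Y$ send $\bot\to\top$ to $0\to k$, with comparison $0\to k$. Put
$$
\sA=[M_+],\qquad\sC=[N],\qquad\sB=[M_-].
$$
The premorphism $F$ sends $*$ to $\top$. It is lax at $m_h$ by means of $\bot\to\top$, and its $\psi$ is the identity. The premorphism $U$ is given by the strict functor $\mathbb X'\to\mathbb X$. It is colax at $m_v$, with $\psi:N\to M_-U$ having the components $0\to k$ at $\bot$ and $1_k$ at $\top$.

For each of them the only hexagon which is not trivially commutative is that of $(m_h,m_v)$ at the input $(\alpha,\beta)$. Read $F$ as lax-lax and $U$ as colax-colax. Both hexagons then begin at $N(\alpha|\beta)=0$, so they commute.

The composite $UF$ is the identity map of graphs, and all its comparisons are identities. But it would be coherent only if $1_k=-1_k$. Here $\mu,\delta,\tau$ are identities in all three intercategories.
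\end{example}

\begin{example}\label{ex2}
Let $\mathbb X=\one$, $\mathbb X'=(\twoo,\vee,\bot)$ and $\mathbb Y=(\bK,\otimes,k)$. Let $Z:\mathbb X\to\mathbb Y$ and $Z':\mathbb X'\to\mathbb Y$ be constant at $0$, with their unique colax structures. Let $M:\mathbb X'\to\mathbb Y$ be the strict monoidal functor with $M\bot=k$ and $M\top=0$. Put
$$
\sA=[Z],\qquad\sC=[Z'],\qquad\sB=[M].
$$
The only interchanger which fails to be invertible in any of these is $\mu$.

The premorphism $F$ picks out $\top$. It is lax at $e_h$ by means of $\bot\to\top$, and its other comparisons are identities. The premorphism $U$ is the identity on $\mathbb X'$, and is colax at $m_v$ by means of the unique $\psi:Z'\to M$. Read $F$ as lax-lax and $U$ as colax-colax. All the hexagons to be checked begin at $0$, so they commute.

The $\psi$ of $UF$ is $1_0$. Its $(e_h,m_v)$-hexagon compares the zero map $M\bot\to M\top\to k$ with the $\mu$ of $\sB$, which is $1_k$. So $UF$ is not coherent.
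\end{example}

\begin{example}\label{ex3}
We first construct $\sB$. Put $\mathbf B_\emptyset=\mathbf B_v=\one$. Let $\mathbf B_h$ be the ordered set $0<1<2$, with addition truncated at $2$ as its horizontal composition. Let $\mathbf B_{hv}=\bL$ be obtained from the ordered set
$$
a<b<c<d<t
$$
by adding a second arrow $f:b\to d$. The original arrow $b\to d$, which passes through $c$, is called $g$. All other hom sets have at most one element, and this determines the composition. Both vertical faces are the \emph{degree} $\bL\to\mathbf B_h$, which is $0$ on $a,b,c$, is $1$ on $d$, and is $2$ on $t$.

On objects, $r|s$ is the minimum of $r$ and $s$ if both have degree $0$. Otherwise it is the unique object whose degree is the truncated sum. Its unit is $c$. The vertical composite $r/s$, of objects of the same degree, is commutative and idempotent, with
$$
b/r=r,\qquad c/r=c\qquad\qquad(r=a,b,c).
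$$
The vertical identities of $0,1,2$ are $b,d,t$. Both compositions are associative and monotone, and $r/s=b$ only for $r=s=b$. Their values on arrows are forced, except when the result goes from $b$ to $d$. In that case we let $\xi|\zeta$ be $f$ just when one of $\xi,\zeta$ is $f$, and $\xi/\zeta$ be $f$ just when both are. The vertical identity of $0\to1$ is $f$.

An equation between parallel arrows of $\bL$ can fail only if they go from $b$ to $d$. Also, a composite in $\bL$ is $f$ only if one factor is $f$ and the other an identity. We use these two facts to check the axioms.

For the functoriality of $|$, suppose that $\xi'\xi|\zeta'\zeta$ goes from $b$ to $d$. By symmetry we may suppose that $\xi'$ ends at $d$. Then $\xi$ starts at $b$ or $c$, and $\zeta,\zeta'$ stay within $\{b,c\}$. Both $\xi'\xi|\zeta'\zeta$ and $(\xi'|\zeta')(\xi|\zeta)$ are $f$ exactly when one of $\xi,\xi'$ is $f$. For the functoriality of $/$, consider arrows $(b,b)\to(r,s)\to(d,d)$. If $(r,s)$ is $(b,b)$ or $(d,d)$ there is nothing to prove. Otherwise one of $r,s$ is $c$, so $r/s=c$ and both sides are $g$. A triple horizontal composite from $b$ to $d$, however bracketed, is $f$ exactly when one factor is. A triple vertical one is $f$ exactly when all are. So both compositions are strictly associative, and they are clearly strictly unitary.

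We take $\mu$ and $\delta$ to be identities, which is possible since $c/c=c$ and $f|1_b=1_b|f=f$. We take $\tau$ to be $b\to c$. The interchanger
$$
\chi:(r|s)/(r'|s')\to(r/r')|(s/s')
$$
is the inequality given by monotonicity in degree $0$, and the identity in degrees $1$ and $2$. In a naturality square for $\chi$ going from $b$ to $d$, the objects $r,s,r',s'$ lie in $\{b,c\}$. One column is sent to $d$, by arrows $\xi$ and $\xi'$ say, and the other stays in degree $0$. Each side of the square is $f$ exactly when $\xi=\xi'=f$. The remaining axioms are equations between arrows of $\bL$ which preserve the degree, and these always hold. So $\sB$ is an intercategory.

Let $\sC$ be obtained by deleting $b$, keeping both compositions, and taking $a$ as the vertical identity of $0$. Its categories are ordered sets, so it is an intercategory, with $\mu,\delta$ identities and $\tau:a\to c$. Let $\sA$ be the terminal intercategory.

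The premorphism $F$ picks out $1\in\mathbf C_h$ and $d\in\mathbf C_{hv}$. It is lax at $e_h$, by means of $0\to1$ and $c\to d$. It is colax at $m_h$, by means of $1\to2$ and $d\to t$. Its vertical comparisons are identities. All its axioms hold because $\sC$ consists of ordered sets. The premorphism $U$ is the inclusion. It is colax at $e_v$, with components $a\to b$, $1_d$, $1_t$, and its other comparisons are identities. These components are natural, since $a$ is initial and $t$ terminal in $\bL$. The axioms for $U$ are equations between arrows which preserve the degree, so they hold.

The vertical comparisons of $UF$ are identities. Its $(e_h,e_v)$-hexagon compares the vertical identity of $0\to1$, which is $f$, with the composite $b\to c\to d$ of $\tau$ and $\phi_{e_h}$, which is $g$. So $UF$ is not coherent.
\end{example}

\begin{theorem}\label{nogo}
The following are equivalent for a pattern $S$.

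{\rm(a)} $S$ is admissible.

{\rm(b)} There is a class of $S$-premorphisms, closed under composition, to which a testable premorphism belongs if and only if it is coherent.

{\rm(c)} Every testable composite of two coherent $S$-premorphisms is coherent.

\noindent If $S$ has an inversion $(m_i,m_j)$ outside $E$, there is even a composite of two coherent $S$-premorphisms which is strict and does not preserve the interchangers.
\end{theorem}

\begin{proof}
Proposition \ref{morcat} shows that (a) implies (b), and (b) clearly implies (c). Suppose that $S$ has an inversion $(x,y)\notin E$, in directions $i<j$. We use one of the examples or its dual, with $h=i$ and $v=j$, extended trivially to $I$. The table shows which interchangers are not invertible and which comparisons of $F$ or $U$ are not identities.

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
Example & Not invertible & Lax & Colax\\ \hline
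\ref{ex1} & $\chi$ & $m_h$ & $m_v$\\
\ref{ex2} & $\mu$ & $e_h$ & $m_v$\\
dual of \ref{ex2} & $\delta$ & $m_h$ & $e_v$\\
\ref{ex3} & $\chi,\ \tau$ & $e_h$ & $m_h,\ e_v$\\
dual of \ref{ex3} & $\chi,\ \tau$ & $e_h,\ m_v$ & $e_v$\\ \hline
\end{tabular}
\end{center}

A line contradicts (c) as soon as the interchangers listed are outside $E$, the operations listed as lax are outside $S$, and those listed as colax are in $S$. Indeed, the remaining comparisons are identities and can be read as $S$ prescribes. The first three lines deal with $(x,y)=(m_i,m_j)$, $(e_i,m_j)$ and $(m_i,e_j)$. Suppose that $(x,y)=(e_i,e_j)$. Then $(m_i,m_j)\notin E$, by our convention on $E$. If $m_i\in S$ the fourth line applies, and if $m_j\notin S$ the fifth does. Otherwise $(m_i,m_j)$ is an inversion and the first line applies.

The last assertion is Example \ref{ex1}.
\end{proof}

\noindent{\sc Remark}: The theorem also rules out morphisms carrying extra data, provided that their underlying premorphisms compose as usual. One applies it to the class of those underlying premorphisms.

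\begin{corollary}
Let $I$ have $n$ elements. The number of patterns satisfying the conditions of Theorem \ref{nogo} is $3n+1$ if $E$ is empty, $(n+1)2^n$ if $E$ consists of all pairs other than the $(m_i,m_j)$, and $4^n$ if $E$ consists of all pairs. In each case these patterns are the directions of a single strict multiple category.
\end{corollary}

\begin{proof}
The first number was found in Section \ref{mor}. In the second case, $S$ is admissible exactly when $\{i:m_i\in S\}$ is an initial segment of $I$, and the $e_i$ are free. In the third case every pattern is admissible. The last statement is Theorem \ref{main}.
\end{proof}

The second count remains true for chiral multiple categories in the sense of \cite{Mlc}, where the interchangers involving identities are identities. Theorem \ref{main} restricts to any class of objects, and the only counterexample needed, Example \ref{ex1}, is chiral.

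\section{Equational cells}\label{equational}

For $S\not\subseteq T$ our definition of cell contains an existential quantifier. We do not claim that it is the only possible definition, but we can show that none is given by equations.

Call an $(S,T)$-square \emph{plain} if $F$ and $G$ are strict, or $U$ and $V$ are. By Proposition \ref{eqs} and turning, a plain square is a cell exactly when it satisfies the classical equations. A \emph{notion of $(S,T)$-cell} is a class of $(S,T)$-squares, closed under both pastings, to which a plain square belongs if and only if it is a cell. By Proposition \ref{cellpaste} there always is one.

Suppose a class of squares is defined by equations between composites of structural arrows, required for all values of their variables. Then it is closed under binary products. It is also closed under restriction to subintercategories of the four corners to which all the data restrict. We call a class with these two closure properties \emph{equational}.

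\begin{theorem}\label{eqth}
Let $S$ and $T$ be admissible. There is an equational notion of $(S,T)$-cell if and only if $S\subseteq T$.
\end{theorem}

\begin{proof}
If $S\subseteq T$, the cells are defined by the equations of Proposition \ref{eqs}. Conversely, let $x\in S\setminus T$, and suppose that there is an equational notion. By trivial extension we may work in the direction of $x$ alone.

If $x=m$, let $\mathbb O,\mathbb P,\mathbb Q,\mathbb R,\mathbb D$ be the result of applying $\Delta$ to the pointed categories
$$
(\one,*),\qquad(\twoo,\top),\qquad(\twoo,\bot),\qquad(\twoo\times\twoo,(\top,\bot)),\qquad(\bK,k).
$$
If $x=e$, let them be the monoidal categories $\one$, $(\twoo,\wedge)$, $(\twoo,\vee)$, $(\twoo,\wedge)\times(\twoo,\vee)$ and $(\bK,\otimes)$. Their units are the same five points. In either case consider
$$
\xymatrix{
\mathbb O\ar[r]^F\ar[d]_U\ar@{}[dr]|{1} & \mathbb P\ar[r]^{!}\ar[d]_{U'}\ar@{}[dr]|{\pi} & \mathbb O\ar[d]^k\\
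\mathbb Q\ar[r]^{F'}\ar[d]_{!}\ar@{}[dr]|{\pi'} & \mathbb R\ar[r]^L\ar[d]_L\ar@{}[dr]|{1} & \mathbb D\ar[d]^{1}\\
\mathbb O\ar[r]_k & \mathbb D\ar[r]_{1} & \mathbb D}
$$
where
$$
F(*)=\bot,\qquad U(*)=\top,\qquad F'(r)=(\bot,r),\qquad U'(r)=(r,\top).
$$
Using $\bot\to\top$, we make $F,F'$ colax at $x$ and $U,U'$ lax at $x$. Their other comparisons are identities, and their axioms hold because the categories are ordered sets. The remaining morphisms are strict. The morphism $k$ picks out the object $k$, and $L$ sends $(\top,\bot)$ to $k$ and the other three objects of $\twoo\times\twoo$ to $0$. Thus $LU'$ and $LF'$ send both objects of $\twoo$ to $0$. We let $\pi:k\,!\to LU'$ and $\pi':LF'\to k\,!$ be the zero maps at these objects, and identities elsewhere.

The squares $\pi$ and $\pi'$ are plain. They are cells, since every equation which is not trivially true has target $0$ for $\pi$ and source $0$ for $\pi'$. The lower right square is a plain cell too. Now form the product of the identity square on $F$ and the identity square on $U$, both of which are plain cells. For $x=e$ this product is the upper left square. For $x=m$ the upper left square is its restriction to the parts lying over the diagonal of $\mathbb O\times\mathbb O$.

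So all four squares belong to the class, and hence so does their pasting. Its top and left sides are the identity of $\mathbb O$, and its other two sides are the strict morphism $k$. It is therefore plain, and must be a cell. The equation at $x$ then says that its component at $*$ is $1_k$. But that component is the zero map $k\to0\to k$.
\end{proof}

\begin{corollary}
The double cells of the multiple category of Theorem \ref{main} can be chosen to be equational if and only if $S_p\subseteq S_q$ for all $p<q$. If $I$ has $n$ elements, the largest possible number of distinct patterns in such a family is $2n+1$.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{eqth}. A chain of subsets of $\Omega$ has at most $2n+1$ members. Adding the operations one at a time, in order of direction, gives a chain of $2n+1$ down-closed subsets, and these are admissible whatever $E$ is.
\end{proof}

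For ordinary intercategories, then, equations alone extend $\ICat$ to a strict quintuple category, for instance with the patterns
$$
\emptyset\ \subset\ \{e_h\}\ \subset\ \{e_h,m_h\}\ \subset\ \{e_h,m_h,e_v\}\ \subset\ \Omega .
$$
The cells of Section \ref{cells} bring in the other two admissible patterns, and by Theorem \ref{nogo} there are no more.

\begin{references*}

\bibitem{AM} M.\ Aguiar and S.\ Mahajan, Monoidal functors, species and Hopf algebras, CRM Monograph Series 29, American Mathematical Society, Providence, RI, 2010.

\bibitem{ABK} N.\ Arkor, J.\ Bourke and J.\ Ko, Enhanced 2-categorical structures, two-dimensional limit sketches and the symmetry of internalisation, arXiv:2412.07475.

\bibitem{B} G.\ B\"ohm, The formal theory of multimonoidal monads, arXiv:1810.11300.

\bibitem{E} C.\ Ehresmann, Cat\'egorie double des quintettes; applications covariantes, C.\ R.\ Acad.\ Sci.\ Paris 256 (1963), pp.\ 1891--1894.

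\bibitem{Adj} M.\ Grandis and R.\ Par\'e, Adjoint for double categories, Cahiers Topologie G\'eom.\ Diff\'erentielle Cat\'eg.\ 45 (2004), pp.\ 193--240.

\bibitem{GP} M.\ Grandis and R.\ Par\'e, Intercategories, Theory Appl.\ Categ.\ 30 (2015), no.\ 38, pp.\ 1215--1255; arXiv:1412.0144.

\bibitem{Mlc} M.\ Grandis and R.\ Par\'e, An introduction to multiple categories (On weak and lax multiple categories, I), Cahiers Topologie G\'eom.\ Diff\'erentielle Cat\'eg.\ 57 (2016), no.\ 2.

\bibitem{PartII} M.\ Grandis and R.\ Par\'e, Intercategories: a framework for three-dimensional category theory, J.\ Pure Appl.\ Algebra 221 (2017); arXiv:1412.0212.

\bibitem{Cmc} M.\ Grandis and R.\ Par\'e, A multiple category of multiple lax categories, Cahiers Topologie G\'eom.\ Diff\'erentielle Cat\'eg.\ 58 (2017).

\bibitem{Gray} J.\ W.\ Gray, Formal category theory: adjointness for 2-categories, Lecture Notes in Mathematics, Vol.\ 391, Springer, Berlin, 1974.

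\bibitem{K} G.\ M.\ Kelly, A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on, Bull.\ Austral.\ Math.\ Soc.\ 22 (1980), pp.\ 1--83.

\bibitem{R} J.\ C.\ Reynolds, Types, abstraction and parametric polymorphism, Information Processing 83, North-Holland, Amsterdam, 1983, pp.\ 513--523.

\end{references*}

\end{document}
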